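\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tF}{\widetilde{F}}

\title{Barriers and moving releases of sterile males\\ in the absence of an Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sterile insect technique controls a pest by releasing males that leave no offspring. When the pest has no Allee effect, any trace of it behind the release zone can start a new invasion. The known eradication results therefore keep releasing males on the whole cleared region. We determine when this can be avoided, for the standard monostable reaction-diffusion model with an aquatic stage, females, wild males and sterile males. First, we give an explicit necessary and sufficient condition for the success of a fixed barrier, a moving strip or an expanding annulus of bounded width. Next, we show that for all values of the parameters the pest can be eradicated at any speed by treating, at each time, a set whose size is that of the boundary of the cleared region. Finally, we consider $n$ release units with arbitrary paths of bounded speed. The largest volume they can clear is of order $n^{N/(N-1)}$ in dimension $N\ge2$. On the line its logarithm is of order $n$, provided the sterile males are shorter-lived and no more mobile than the wild females or the wild males.
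\end{abstract}

\textbf{Keywords}: Reaction-diffusion systems; sterile insect technique; hair-trigger effect.

\textbf{AMS subject classifications}: 35K57, 92D25, 35B40, 93C20.

\section{Introduction}

This article is about removing an insect population from an unbounded territory by releasing sterile males on a small part of it. For a species with an Allee effect one can sweep the territory with a strip, because the few insects that cross the strip die out. Without an Allee effect, zero is unstable and the survivors may multiply. This is the hair-trigger effect \cite{AW}. However, the sterile males also diffuse out of the strip, so the outcome is decided by a competition between two exponentially small densities. We address three questions:
\begin{itemize}
\item When can a strip of bounded width block or push back such a population?
\item When it cannot, must the whole cleared region be treated forever?
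\item How large a region can a given number of mobile release units clear?
\end{itemize}

\subsection{The mathematical model}

Let $E$, $F$, $M$ and $S$ be the densities of the aquatic stage, the fertilized females, the wild males and the sterile males. For $t>0$ and $x\in\R^N$ we consider
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{aligned}
&\partial_tE=\mu_E\big(\cR F(1-E)-E\big),\\
&\partial_tF-D_F\Delta F=\mu_F(\theta E-F),\qquad \theta=\frac{M}{M+S},\\
&\partial_tM-D_M\Delta M=\mu_M(E-M),\\
&\partial_tS-D_S\Delta S=\Lambda-\mu_SS.
\end{aligned}
\right.
\end{equation}
The bounded measurable function $\Lambda\ge0$ is the release rate, and $\theta$ is the probability of mating with a wild male. All the coefficients are positive, and the basic offspring number satisfies $\cR>1$.

This is the monostable model of \cite{LN,ALNV}, derived from \cite{SBD}, with each density multiplied by a constant. The scaling absorbs the carrying capacity, the sex ratio and the competitiveness of the sterile males. The coefficient $\mu_E$ is the total exit rate from the aquatic stage. In \cite{LN,ALNV} the three diffusivities are equal; we allow them to differ.

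We write $u=(E,F,M)$, and inequalities involving $u$ are meant componentwise. The initial datum $u_0$ is Lipschitz continuous with values in $[0,1]^3$. Our main setting is a territory that is entirely invaded and not yet treated:
\begin{equation}\label{H1}\tag{H1}
u_0\ge\delta\ \text{ on }\R^N\text{ for some }\delta>0,\qquad S(0,\cdot)=0.
\end{equation}

\subsubsection{The strip strategy}

We release at a constant rate $U>0$ on a strip of width $2L>0$ that moves with speed $c$:
\begin{equation}\label{strip}
\Lambda=U1_{\{|z|<L\}}.
\end{equation}
Here $z=z(t,x)$ is the signed distance behind the middle of the strip. We consider two geometries.
\begin{description}
\item[Radial case.] $N\ge1$, $c>0$, $z=ct-|x|$, and \eqref{H1} holds.
\item[Planar case.] $N=1$, $c\ge0$ and $z=ct-x$. The region behind the strip is initially free of insects: $u_0=0$ on $(-\infty,0]$ and $u_0\ge\delta>0$ on $[1,+\infty)$. The sterile males are already established: $S=U\sigma(z)$, where $\sigma$ is the bounded solution of
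\[
c\sigma'-D_S\sigma''+\mu_S\sigma=1_{(-L,L)}\quad\text{on }\R.
\]
\end{description}
The planar case with $c=0$ is a fixed barrier.

\subsubsection{The fleet strategy}

Fix $U,L,c>0$. We say that $\Lambda$ is \emph{delivered by $n$ units} if there are $c$-Lipschitz paths $X_1,\dots,X_n:[0,+\infty)\to\R^N$ such that
\begin{equation}\label{fleet}
0\le\Lambda\le U\qquad\text{and}\qquad \Lambda(t,\cdot)=0\ \text{ outside }\ \bigcup_{i=1}^nB_L(X_i(t)).
\end{equation}
The starting points, the paths and the release times are otherwise arbitrary. In particular they may be chosen by feedback. Given a threshold $\kappa>0$, and under \eqref{H1}, the largest volume that $n$ units can clear is
\[
\cV(n)=\sup\Big\{\,\big|\{x:\ F(t,x)\le\kappa\}\big|\ :\ t\ge0,\ \Lambda\text{ delivered by $n$ units}\Big\}.
\]

\subsection{Biological motivations}

Sterile males are used in the field both to maintain barriers and to enlarge pest-free areas \cite{DHR}. A program is limited by the number of males it can produce, and also by the area its teams can visit. A release rate that is small but positive on the whole cleared region is cheap in the first sense and expensive in the second. This is why we look for releases with small support, and why we count release units.

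A strategy that does not rely on an Allee effect has a further advantage. It does not require knowing how the insects find mates at very low density.

\subsection{Main results and comments}

Set $D_E=0$. For $j\in\{E,F,M,S\}$, let $\lambda_j=\lambda_j(c)$ be the positive root of
\[
D_j\lambda^2+c\lambda=\mu_j,
\]
with $\lambda_E=+\infty$ if $c=0$. Without births, the density $j$ would decay like $e^{-\lambda_jz}$ behind the strip. The outcome of the first strategy is governed by the condition
\begin{equation}\label{T}\tag{T}
\lambda_S<\min(\lambda_E,\lambda_F)\qquad\text{and}\qquad\lambda_S\le\lambda_M.
\end{equation}

\begin{theorem}\label{thm1}
Consider the release \eqref{strip} in the radial or the planar case, with any $L>0$.
\begin{enumerate}
\item If \eqref{T} holds, there exist $U_0,C>0$ such that, for all $U\ge U_0$,
\[
u(t,x)\le C(1+z)^{\frac{N-1}2}e^{-\lambda_Sz}\qquad\text{whenever }t\ge0\text{ and }z\ge0.
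\]
\item If \eqref{T} fails, the population settles behind the strip for every $U>0$. More precisely, there is $\delta_0>0$, depending only on $\cR$, such that
\[
\liminf_{t\to+\infty}F(t,x)\ge\delta_0
\]
for all $x$ if $c>0$, and for all sufficiently negative $x$ if $c=0$.
\end{enumerate}
\end{theorem}

Part of the second result concerns sterile males that are less fit than one class of wild adults:
\begin{equation}\label{H2}\tag{H2}
\mu_S>\mu_j\ \text{ and }\ D_S\le D_j\qquad\text{for some }j\in\{F,M\}.
\end{equation}
In that case \eqref{T} fails at every speed.

\begin{theorem}\label{thm2}
Assume \eqref{H1}. Let $L,c>0$ and $0<\lambda<\min(\lambda_E,\lambda_F,\lambda_M)$. There exist $U_0,\kappa_0>0$ such that the following holds for all $U\ge U_0$ and $0<\kappa\le\kappa_0$, with a constant $C$ independent of $t$, $x$ and $n$.
\begin{enumerate}
\item There are sets $\Sigma(t)$, each a union of at most $C(1+t)^{N-1}$ balls of radius $L$, such that the release $\Lambda=U1_{\Sigma(t)}$ gives
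\[
u(t,x)\le Ce^{-\lambda(ct-|x|)}\qquad\text{for all }t\ge0,\ x\in\R^N.
\]
\item If $N\ge2$, then for all large $n$
\[
C^{-1}n^{\frac N{N-1}}\le\cV(n)\le Cn^{\frac N{N-1}}.
\]
\item If $N=1$ and \eqref{H2} holds, then for all large $n$
\[
e^{n/C}\le\cV(n)\le e^{Cn}.
\]
\end{enumerate}
\end{theorem}

Condition \eqref{T} involves neither the offspring number nor the width of the strip. For a fixed barrier it reads
\[
\frac{D_S}{\mu_S}>\frac{D_F}{\mu_F}\qquad\text{and}\qquad\frac{D_S}{\mu_S}\ge\frac{D_M}{\mu_M}.
\]
So the sterile males must travel farther in their lifetime than the females, and at least as far as the wild males. In particular, the instability of zero does not by itself prevent blocking. When the three diffusivities have a common value $D$, condition \eqref{T} becomes
\begin{equation}\label{equalD}
\mu_S<\mu_F,\qquad\mu_S\le\mu_M,\qquad c^2(\mu_S-\mu_E)<D\mu_E^2.
\end{equation}
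There may thus be a speed limit that no amount of sterile males can overcome.

The first point of Theorem \ref{thm2} needs no condition on the parameters. On the line the treated set has bounded length at all times, and in the plane its area is at most a constant times that of an annulus of fixed width. The idea is that, at distance $d$ behind the front, one batch of males protects a region of size proportional to $d$ for a time proportional to $d$.

On the line the set $\Sigma(t)$ jumps, and delivering it up to time $T$ takes a number of units of order $\log T$. The third point shows that under \eqref{H2} this order cannot be improved. In particular, no finite fleet can then eradicate the population.

\subsection{State of the art}

Extinction waves caused by spatially uniform releases were studied in \cite{LvD}. Barriers and moving corridors were explored numerically in \cite{SBGW,ADY}. With an Allee effect, blocking by a bounded barrier is proved for a reduced model in \cite{AEV,AEV2}. Eradication by a moving strip is proved in \cite{ALV}.

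In the monostable case, the simulations of \cite{AEV} show the wave crossing the barrier, and this is attributed there to the instability of zero. L\'eculier and Nguyen \cite{LN} then obtained eradication for \eqref{P} on the line, with a release rate that decays exponentially and is positive on the whole half-line behind the front. The closest result to ours is that of Almeida, L\'eculier, Nguyen and Vauchelet \cite{ALNV} in the plane. With an Allee effect they release on an annulus. Without it they release on the whole disc, again with an exponential tail. In both cases they start from data that are already small on a large ball.

The fact that diffusing sterile males can protect places where they are not released was shown on a bounded interval in \cite{LZ} and for two patches in \cite{BNV}. To our knowledge, neither the success nor the failure of a strip of bounded width had been proved for \eqref{P}, and no bound valid for all moving releases was known.

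Our super-solution, constant ahead of the front and exponential behind it, is of the type used in \cite{ALV,LN}. The idea of keeping it below a small multiple of $S$ comes from \cite{LN}. We also use half-relaxed limits \cite{BP}, the logarithmic change of unknown \cite{ES}, a space-time version of Whitney's decomposition \cite{Whi}, and a convex functional in the spirit of the general relative entropy \cite{MMP}. The role of the perimeter for $N\ge2$ parallels its role in the control of moving sets \cite{BCS}.

\subsection{Outline of the paper}

Theorem \ref{thm1} is proved in Section \ref{sec:strip} and Theorem \ref{thm2} in Section \ref{sec:fleet}. Each of these sections states its intermediate results, deduces the theorem, and then proves them. Section \ref{sec:num} evaluates the criterion on published parameter values. Section \ref{sec:conc} lists what remains open.

\section{Study of the strip strategy}\label{sec:strip}

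\subsection{Intermediate results}

The letters $C$ and $k$ denote positive constants, large and small respectively, that may change from line to line. We set $\cL_j=\partial_t-D_j\Delta+\mu_j$. For $j\ne E$ the fundamental solution of $\cL_j$ is
\[
\Gamma_j(s,y)=(4\pi D_js)^{-N/2}e^{-\cA_j(s,y)},\qquad \cA_j(s,y)=\mu_js+\frac{|y|^2}{4D_js}\ge k(s+|y|).
\]

Solutions are understood through Duhamel's formula, with $u$ taking values in $[0,1]^3$. Once $S$ is given, the system for $u$ is cooperative, so a solution exists by monotone iteration. It is unique under \eqref{H1}, because then $M\ge\delta e^{-\mu_Mt}$. In the planar case our statements hold for every solution. The right-hand sides are bounded, so $F$ and $M$ are continuous, locally $W^{1,2}_q$ for $t>0$ and all finite $q$, and Lipschitz in $x$ uniformly in $t$. The first equation shows that $E$ is also uniformly Lipschitz in $x$.

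For $0\le s\le t$ we have
\begin{equation}\label{surv}
E(t)\ge e^{-\mu_Es}E(t-s),\qquad F(t)\ge\Gamma_F(s)*F(t-s),\qquad M(t)\ge\Gamma_M(s)*M(t-s).
\end{equation}
We also have
\begin{equation}\label{birth}
\begin{gathered}
E(t)\ge\frac{\mu_E}2\int_0^te^{-\mu_Es}F(t-s)\,ds,\qquad
F(t)\ge\mu_F\int_0^t\Gamma_F(s)*(\theta E)(t-s)\,ds,\\
M(t)\ge\mu_M\int_0^t\Gamma_M(s)*E(t-s)\,ds.
\end{gathered}
\end{equation}
Only the first inequality of \eqref{birth} needs an argument. Its right-hand side $\underline E$ is at most $1/2$. Hence $\cL_E\underline E=\mu_EF/2\le\mu_E\cR F(1-\underline E)$, and $\underline E$ is a sub-solution of the equation for $E$.

The next two lemmas hold for any release. For the first one, consider $t_0\ge0$, $\eta\in(0,1)$ and a smooth function $V>0$ on $[t_0,+\infty)\times\R^N$ such that
\begin{equation}\label{V}
\cL_EV\ge\eta\mu_EV,\qquad\cL_FV\ge\eta\mu_FV,\qquad u(t_0)\le V(t_0).
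\end{equation}
Set $\overline F=\min(1,V)$ and $\overline E=\cR\overline F/\eta$. Let $\overline M$ be the bounded solution of $\cL_M\overline M=\mu_M\overline E$ with $\overline M(t_0)=\overline F(t_0)$.

\begin{lemma}\label{lem:super}
Assume \eqref{V}.
\begin{enumerate}
\item If $S\ge\cR\eta^{-2}(\overline M+V)$ on $\{V<1\}$, then $u\le(\overline E,\overline F,\overline M)$ for $t\ge t_0$.
\item If $\cL_MV\ge\eta\mu_MV$, then $\overline M\le\cR\eta^{-2}V$.
\end{enumerate}
\end{lemma}

The second lemma is a local form of the hair-trigger effect. We fix once and for all $\varepsilon_0\in(0,1)$ and $r>0$ such that $(1-\varepsilon_0)\sqrt\cR=1+2r$, and we put $r'=r\min(\mu_E,\mu_F)$. With $\tF=\sqrt\cR\,F$, the first two equations become
\begin{equation}\label{sym}
\partial_tE=\mu_E\big(\sqrt\cR\,(1-E)\tF-E\big),\qquad
\partial_t\tF-D_F\Delta\tF=\mu_F\big(\sqrt\cR\,\theta E-\tF\big).
\end{equation}
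Let $\varphi_y$ be the first Dirichlet eigenfunction of $B_\rho(y)$, extended by zero, with $\varphi_y(y)=\max\varphi_y=1$. We fix $\rho$ so large that $-D_F\Delta\varphi_y\le r\mu_F\varphi_y$ in $B_\rho(y)$.

\begin{lemma}\label{lem:sub}
There is $k_0>0$, depending only on $N$ and the coefficients, with the following property. Let $0<\varepsilon\le\varepsilon_0$ and $\mathcal C=[t_1,t_2]\times B_\rho(y)$, and assume that $u(t_1)\ge\varepsilon$ on $B_\rho(y)$.
\begin{enumerate}
\item If $\theta\ge1-\varepsilon_0$ on $\mathcal C$, then $\min(E,\tF)\ge\min\big(\varepsilon_0,\varepsilon e^{r'(t-t_1)}\big)\varphi_y$ on $\mathcal C$.
\item If $S\le k_0\varepsilon$ on $\mathcal C$, then $\theta\ge1-\varepsilon_0$ on $\mathcal C$.
\end{enumerate}
\end{lemma}

We now turn to the release \eqref{strip}. Under \eqref{T}, the sterile males dominate everywhere behind the strip.

\begin{proposition}\label{prop:win}
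Assume \eqref{T}. There are $t_0$, $\eta$, $V$ and $C$, all independent of $U$, such that \eqref{V} holds, $V\ge1$ on $\{t\ge t_0,\ z\le0\}$, and
\[
\overline M+V\le C\min\Big(\frac SU,\ (1+z)^{\frac{N-1}2}e^{-\lambda_Sz}\Big)\qquad\text{on }\{t\ge t_0,\ z\ge0\}.
\]
\end{proposition}

Otherwise the wild males end up dominating. For a bounded function $v(t,x)$ and $\zeta\in\R$, we set
\[
v_*(\zeta)=\liminf_{t\to+\infty,\ z(t,x)\to\zeta}v(t,x).
\]
The function $v_*$ is lower semicontinuous. If $v_*>m$ on a compact interval $I$, then $v>m$ on $\{z\in I\}$ for all large $t$.

\begin{proposition}\label{prop:lose}
We have $S\to0$ as $|z|\to+\infty$, uniformly in $t$. The functions $E_*,F_*,M_*$ are positive on $\R$. If \eqref{T} fails, then $\theta_*(\zeta)\to1$ as $\zeta\to+\infty$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm1}}

If \eqref{T} holds, Proposition \ref{prop:win} shows that Lemma \ref{lem:super} applies as soon as $U\ge C\cR\eta^{-2}$. This gives the first point for $t\ge t_0$. In the planar case we will take $t_0=0$. In the radial case $z\le ct_0$ for $t\le t_0$, so it suffices to enlarge $C$.

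Assume now that \eqref{T} fails. Let $\mathcal Y$ be the set of points $y$ such that $\tF(t)\ge\varepsilon_0\varphi_y$ for all large $t$.

\medskip
\textbf{Step 1.} \textit{A colony far behind the strip persists and spreads.} Suppose that $\tF(t)\ge\varepsilon_0\varphi_y$ at some time $t$. On $B_{\rho+1}(y)$, \eqref{surv} bounds $F$ from below during $[t+1,t+3]$. Then \eqref{birth} bounds $E$ from below during $[t+2,t+3]$, and $M$ at time $t+3$. Hence $u(t+3)\ge\varepsilon_2$ on $B_{\rho+1}(y)$, where $\varepsilon_2\in(0,\varepsilon_0]$ does not depend on $(t,y)$.

By Proposition \ref{prop:lose}, we can choose $Z_0$ such that
\[
S\le k_0\varepsilon_2\ \text{ on }\{z\ge Z_0-\rho\},\qquad\theta_*>1-\varepsilon_0\ \text{ on }[Z_0-\rho,+\infty).
\]
The function $z$ is nondecreasing in $t$ and $1$-Lipschitz in $x$. So the two points of Lemma \ref{lem:sub} give
\begin{equation}\label{spread}
\tF(t)\ge\varepsilon_0\varphi_y,\quad|y'-y|\le1,\quad z(t,y')\ge Z_0\qquad\Longrightarrow\qquad y'\in\mathcal Y.
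\end{equation}

\textbf{Step 2.} \textit{A first colony appears.} Choose $\varepsilon\in(0,\varepsilon_0)$ such that $E_*,F_*,M_*>\varepsilon$ on $[Z_0-\rho,Z_0+\rho]$, and define $\tau$ by $\varepsilon e^{r'\tau}=\varepsilon_0$. If $t_1$ is large, then for $t\ge t_1$
\[
u\ge\varepsilon\ \text{ on }\{|z-Z_0|\le\rho\},\qquad\theta\ge1-\varepsilon_0\ \text{ on }\{Z_0-\rho\le z\le Z_0+\rho+c\tau\}.
\]
Take $y$ with $z(t_1,y)=Z_0$. The first point of Lemma \ref{lem:sub} gives $\tF(t_1+\tau)\ge\varepsilon_0\varphi_y$, and $y\in\mathcal Y$ by \eqref{spread}.

If $c>0$, every $y'$ satisfies $z(t,y')\ge Z_0$ for large $t$. Iterating \eqref{spread} then gives $\mathcal Y=\R^N$. If $c=0$, it gives $\mathcal Y\supset(-\infty,-Z_0]$. This proves the second point with $\delta_0=\varepsilon_0/\sqrt\cR$. \qed

\subsection{Construction of the super-solution and the sub-solution}

\begin{proof}[Proof of Lemma \ref{lem:super}]
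By Kato's inequality we have, for $j\in\{E,F\}$ and in the sense of distributions,
\begin{equation}\label{kato}
\cL_j\overline F\ge\mu_j\big(\eta V1_{\{V<1\}}+1_{\{V\ge1\}}\big)\ge\eta\mu_j\overline F.
\end{equation}
On $\{V\ge1\}$ we use $\theta E\le1$. On $\{V<1\}$ the assumption on $S$ gives $\overline E\,\overline M/S\le\eta V$ and $\overline E/S\le1$. Therefore, on this set,
\[
\theta E\le(E-\overline E)_++\frac{\overline EM}{S}\le\eta V+(E-\overline E)_++(M-\overline M)_+.
\]
It follows that
\begin{gather*}
\cL_E(E-\overline E)\le\mu_E\cR(F-\overline F)_+,\qquad\cL_M(M-\overline M)\le\mu_M(E-\overline E)_+,\\
\cL_F(F-\overline F)\le\mu_F\big((E-\overline E)_++(M-\overline M)_+\big).
\end{gather*}
Let $m(t)$ be the supremum over $\R^N$ of the three positive parts. It is bounded and $m(t_0)=0$. The maximum principle gives $m(t)\le C\int_{t_0}^tm$, so $m=0$.

Under the assumption of the second point, \eqref{kato} also holds for $j=M$. Then $\cR\eta^{-2}\overline F$ is a super-solution of the problem defining $\overline M$.
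\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sub}]
Let $w=\min(\varepsilon_0,\varepsilon e^{r'(t-t_1)})\varphi_y$, so that $w\le\varepsilon_0$. If $\theta\ge1-\varepsilon_0$ on $\mathcal C$, then on $\mathcal C$
\[
\partial_tw\le r\mu_Ew\le\mu_E\big(\sqrt\cR(1-w)w-w\big),\qquad
\partial_tw-D_F\Delta w\le2r\mu_Fw\le\mu_F\big(\sqrt\cR\,\theta w-w\big).
\]
Thus $(w,w)$ is a sub-solution of the cooperative system \eqref{sym}, in which $\theta$ is regarded as a given coefficient. It lies below $(E,\tF)$ on the parabolic boundary of $\mathcal C$. This proves the first point.

For the second point, \eqref{surv} and \eqref{birth} provide $k_1>0$ such that $M(t)\ge k_1\varepsilon$ on $B_\rho(y)$ in each of two situations:
\begin{itemize}
\item $t\in[t_1,t_1+2]$;
\item $E\ge\varepsilon\varphi_y$ during $[t-2,t-1]$.
\end{itemize}
Let $k_0=k_1\varepsilon_0$. At any point of $\mathcal C$ where $M\ge k_1\varepsilon$, we have $1-\theta\le S/M\le\varepsilon_0$. So the conclusion holds up to time $\min(t_1+2,t_2)$. Suppose it holds up to a time $T\ge t_1+2$. By the first point, $E\ge\varepsilon\varphi_y$ up to time $T$, and so the conclusion holds up to $\min(T+1,t_2)$. We conclude by induction.
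\end{proof}

\subsection{Study of the tails when \eqref{T} holds}

\begin{proof}[Proof of Proposition \ref{prop:win}]
Let $p=(N-1)/2$. Let $\Phi(x)$ be the mean of $e^{x\cdot\mathbf e}$ over the unit vectors $\mathbf e$. The function $\Phi\ge1$ increases with $|x|$, solves $\Delta\Phi=\Phi$, and lies between two positive multiples of $(1+|x|)^{-p}e^{|x|}$. For $\lambda>0$ we set
\[
W_\lambda=e^{-\lambda z}\ \text{ in the planar case},\qquad W_\lambda=t^pe^{-\lambda ct}\Phi(\lambda x)\ \text{ in the radial case}.
\]
In both cases
\begin{equation}\label{LW}
\cL_jW_\lambda=\Big(\mu_j-c\lambda-D_j\lambda^2+\frac pt\Big)W_\lambda.
\end{equation}
In the radial case, $W_\lambda$ lies between two positive multiples of $\big(t/(1+|x|)\big)^pe^{-\lambda z}$. Moreover $ct/(1+|x|)\le1+z$ when $z\ge0$.

Fix $\lambda$ with $\lambda_S<\lambda<\min(\lambda_E,\lambda_F)$. If $\lambda_S<\lambda_M$, we also require $\lambda<\lambda_M$. We take $t_0=0$ in the planar case and $t_0\ge1$ large in the radial case. Let $\mathcal Q=\{t\ge t_0,\ z\ge0\}$. Then
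\begin{equation}\label{Wbounds}
W_\lambda\le CW_{\lambda_S}\le C(1+z)^pe^{-\lambda_Sz}\ \text{ on }\mathcal Q,\qquad W_\lambda\ge k\ \text{ on }\{t\ge t_0,\ z\le0\}.
\end{equation}
Let $V=AW_\lambda$. In the planar case we take $A=1$. In the radial case we take $A$ so large that $V\ge1$ on $\{z\le0\}$ and at $t=t_0$. By \eqref{LW}, condition \eqref{V} holds for $\eta$ small. In view of \eqref{Wbounds}, it remains to prove that
\[
\overline M\le CW_{\lambda_S}\qquad\text{and}\qquad S\ge kUW_{\lambda_S}\qquad\text{on }\mathcal Q.
\]

\textbf{Step 1.} \textit{The wild males.} If $\lambda_S<\lambda_M$, then $\cL_MV\ge\eta\mu_MV$ for $\eta$ small, and we use the second point of Lemma \ref{lem:super}.

If $\lambda_S=\lambda_M$, then $\lambda>\lambda_M$. By \eqref{LW}, $\cL_MW_\lambda\le-kW_\lambda$ on $\mathcal Q$, provided $t_0$ is large in the radial case. Since $\cL_M\overline M\le CW_\lambda$, there is $C_1$ such that
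\[
\cL_M(\overline M+C_1W_\lambda)\le0\le\cL_MW_{\lambda_S}\qquad\text{in }\mathcal Q.
\]
We have $\overline M\le\cR/\eta$ everywhere and $\overline M(t_0)\le V(t_0)$. So \eqref{Wbounds} gives $\overline M+C_1W_\lambda\le CW_{\lambda_S}$ on the parabolic boundary of $\mathcal Q$. These functions are bounded on $\mathcal Q$, and the maximum principle extends the inequality to $\mathcal Q$.

\medskip
\textbf{Step 2.} \textit{The sterile males.} By linearity we may take $U=1$. In the planar case, $\sigma$ is positive and equals a multiple of $e^{-\lambda_Sz}$ for $z\ge L$, which is enough.

In the radial case, $S\ge k$ on $\{z=0,\ t\ge1\}$. Indeed, at such a point $\Lambda(t-s,x-y)=1$ whenever $s<1$ and $cs+|y|<L$. Since $c\lambda_S<\mu_S$, we can fix $\alpha\in(0,1)$ with $c\lambda_S<(1-\alpha)\mu_S$. For $T\ge1/\alpha$, consider
\[
Y(t,x)=T^pe^{-\lambda_Sct}\Phi(\lambda_Sx)\qquad\text{on }\{\alpha T\le t\le T,\ z\ge0\}.
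\]
It solves $\cL_SY=0$ and is bounded by a constant $C_0$ independent of $T$. The maximum principle gives
\[
Y-C_0e^{-\mu_S(t-\alpha T)}\le\frac{C_0}kS.
\]
At $t=T$ we have $Y=W_{\lambda_S}\ge e^{-c\lambda_ST}$. For large $T$ this exceeds $2C_0e^{-(1-\alpha)\mu_ST}$. Hence $S\ge kW_{\lambda_S}$ on $\mathcal Q$ if $t_0$ is large.
\end{proof}

\subsection{Study of the tails when \eqref{T} fails}

\begin{proof}[Proof of Proposition \ref{prop:lose}]
In this proof the constants may depend on $U$. We have
\begin{equation}\label{Sformula}
S(t,x)=U\iint\Gamma_S(s,y)\,1_{\{|z(t-s,x-y)|<L\}}\,dy\,ds,
\end{equation}
where $s\in(0,t)$ in the radial case and $s\in(0,+\infty)$ in the planar case. The integrand vanishes unless $cs+|y|>|z(t,x)|-L$. Since $\Gamma_S$ is integrable, $S\to0$ uniformly as $|z|\to+\infty$.

\medskip
\textbf{Step 1.} \textit{The population persists ahead of the strip.} Let $\varepsilon_1=\min(\delta,\varepsilon_0)$. Suppose that $z(t,y)\le-Z$ with $Z$ large. Then $u_0\ge\varepsilon_1$ on $B_\rho(y)$, and $S\le k_0\varepsilon_1$ on $[0,t]\times B_\rho(y)$. Lemma \ref{lem:sub} gives $\theta(t,y)\ge1-\varepsilon_0$ and $E(t,y)\ge\varepsilon_1$. Hence
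\begin{equation}\label{ahead}
\theta_*E_*\ge k1_{(-\infty,-Z)}.
\end{equation}

\textbf{Step 2.} \textit{Inequalities in the moving frame.} Let $t_m\to+\infty$ and $z(t_m,x_m)\to\zeta$. Along a subsequence there is a unit vector $\mathbf e$ such that
\[
z(t_m-s,x_m-y)\to\zeta-(cs-y\cdot\mathbf e)\qquad\text{for all }(s,y).
\]
For $j\neq E$, the image of the measure $\Gamma_j\,dy\,ds$ under $(s,y)\mapsto cs-y\cdot\mathbf e$ has as density the Green function of $c\,\partial_\zeta-D_j\partial_\zeta^2+\mu_j$. For $\zeta\ge0$ this function equals $(c^2+4D_j\mu_j)^{-1/2}e^{-\lambda_j\zeta}$.

Dominated convergence in \eqref{Sformula} gives $S(t_m,x_m)\to U\sigma(\zeta)$. Therefore
\begin{equation}\label{thetastar}
\theta_*=\frac{M_*}{M_*+U\sigma},\qquad\text{where }\sigma(\zeta)\le Ce^{-\lambda_S\zeta}\text{ for }\zeta\ge0.
\end{equation}
Let $g_j(\zeta)=e^{-\lambda_j\zeta}1_{\{\zeta\ge0\}}$. When $c=0$, let $g_E$ be the Dirac mass at $0$. Fatou's lemma in \eqref{birth} gives
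\[
E_*\ge k\,g_E*F_*,\qquad F_*\ge k\,g_F*(\theta_*E_*),\qquad M_*\ge k\,g_M*E_*.
\]
Together with \eqref{ahead}, this shows that the three functions are positive. It also gives
\begin{equation}\label{chain}
E_*\ge k\,g_E*g_F*(\theta_*E_*),\qquad M_*\ge k\,g_M*g_E*g_F*(\theta_*E_*).
\end{equation}

\textbf{Step 3.} \textit{Comparison of the tails.} Let $\lambda_0=\min(\lambda_E,\lambda_F)$. When $\lambda_j$ is finite, $g_j*1_{(-\infty,-Z)}\ge k\min(1,e^{-\lambda_j\zeta})$. For any nonincreasing $v\ge0$ and any $i$, we have $g_i*v\ge kv$. Since the convolutions in \eqref{chain} commute, we obtain
\begin{equation}\label{tails}
E_*(\zeta)\ge ke^{-\lambda_0\zeta},\qquad M_*(\zeta)\ge ke^{-\min(\lambda_0,\lambda_M)\zeta}\qquad\text{for }\zeta\ge0.
\end{equation}
If \eqref{T} fails, there are two cases.
\begin{description}
\item[Case 1:] $\lambda_S>\min(\lambda_0,\lambda_M)$. Then $M_*/\sigma\to+\infty$ by \eqref{tails}.
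\item[Case 2:] $\lambda_S=\lambda_0\le\lambda_M$. Then \eqref{thetastar} and \eqref{tails} give $\theta_*\ge k$ on $[0,+\infty)$. Thus $\theta_*E_*\ge kg_j$, where $j\in\{E,F\}$ is such that $\lambda_j=\lambda_0$. We insert this in \eqref{chain} and use $g_j*g_j=\zeta g_j$. The convolution of the two remaining factors gives positive mass to $[0,1]$. So $M_*(\zeta)\ge k(\zeta-1)e^{-\lambda_S\zeta}$ for $\zeta\ge1$, and again $M_*/\sigma\to+\infty$.
\end{description}
In both cases \eqref{thetastar} shows that $\theta_*\to1$.
\end{proof}

\section{The fleet strategy}\label{sec:fleet}

In this section \eqref{H1} is assumed. The constants never depend on $n$, on the paths, or on the particular release satisfying \eqref{fleet}.

\subsection{Intermediate results}

We begin with a sparse release whose sterile males have an arbitrarily heavy exponential tail.

\begin{proposition}\label{prop:schedule}
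Let $L,c,\lambda>0$. There are sets $\Sigma(t)$ and constants $C,k$, all independent of $U$, such that the release $\Lambda=U1_{\Sigma(t)}$ has the following properties.
\begin{enumerate}
\item $\Sigma(t)$ is a union of at most $C(1+t)^{N-1}$ balls of radius $L$.
\item For $T\ge2$, the release $\Lambda1_{\{t\le T\}}$ is delivered by at most $C\log T$ units if $N=1$, and by at most $CT^{N-1}$ units if $N\ge2$.
\item $S(t,x)\ge kUe^{-\lambda(ct-|x|_\infty)}$ whenever $t\ge16$ and $|x|_\infty\le ct$.
\end{enumerate}
\end{proposition}

In the other direction, we set $\varepsilon_1=\min(\delta,\varepsilon_0)$ and
\[
\kappa_0=\frac{\varepsilon_1}{e^2\sqrt\cR},\qquad\Omega(t)=\{x:\ F(t,x)\le\kappa_0\}.
\]
In the next three statements, $U>0$ is arbitrary and the constants may depend on it.

\begin{proposition}\label{prop:upper}
Let $\Lambda$ be delivered by $n\ge1$ units, and let $t\ge0$. If $N\ge2$, then $|\Omega(t)|\le Cn^{N/(N-1)}$. If $N=1$ and \eqref{H2} holds, then $|\Omega(t)|\le e^{Cn}$.
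\end{proposition}

The proof measures how depleted the population is by the \emph{levels}
\[
\ell_E=1-\log E,\qquad\ell_F=1-\log F,\qquad\ell=\ell_M=1-\log M.
\]
They are at least $1$. By \eqref{H1} and \eqref{surv}, they are at most $C(1+t)$. For $P=(t,x)$ and $P'=(t',x')$, we write $|P-P'|=|t-t'|+|x-x'|$. The first lemma says that the levels are comparable and cannot change quickly, either forward or backward in time.

\begin{lemma}\label{lem:levels}
If $0\le\Lambda\le U$, then for all $i,j\in\{E,F,M\}$ and all $P,P'\in[0,+\infty)\times\R^N$,
\[
\ell_i(P')\le C\big(\ell_j(P)+|P-P'|\big).
\]
\end{lemma}

We call $\cG=\{\theta<1-\varepsilon_0\}$ the \emph{guarded set}. The second lemma says that a guarded point is close to a release. Under \eqref{H2}, it is close to a release made at a comparable level.

\begin{lemma}\label{lem:guard}
Let $0\le\Lambda\le U$ and $P\in\cG$. There is a point $Q$ such that $\Lambda(Q)>0$ and $|P-Q|\le C\ell(P)$. Under \eqref{H2}, it can be chosen so that in addition $\ell(P)\le C\ell(Q)$.
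\end{lemma}

\subsection{Proof of Theorem \ref{thm2}}

Take the release of Proposition \ref{prop:schedule}. Let $t_0=16$, $d=ct-|x|_\infty$ and
\[
V(t,x)=e^{-\lambda c(t-16)}\sum_{i=1}^N2\cosh(\lambda x_i).
\]
Then $V(t_0)\ge1$ and $e^{-\lambda d}\le V\le Ce^{-\lambda d}$. For $j\in\{E,F,M\}$ and $\eta$ small,
\[
\cL_jV=(\mu_j-c\lambda-D_j\lambda^2)V\ge\eta\mu_jV.
\]
On $\{V<1\}$ we have $d>0$, hence $S\ge kUV$. For large $U$, the two points of Lemma \ref{lem:super} give $u\le Ce^{-\lambda d}$ for $t\ge16$. This bound is trivial for $t\le16$. Since $d\ge ct-|x|$, the first point follows.

In particular, $F(T,\cdot)\le\kappa$ on a ball of radius $cT-C$. By Proposition \ref{prop:schedule}, for large $n$, a fleet of $n$ units can deliver this release up to time $T=e^{kn}$ if $N=1$, and up to $T=kn^{1/(N-1)}$ if $N\ge2$. This gives the lower bounds on $\cV(n)$. The upper bounds are Proposition \ref{prop:upper}. \qed

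\subsection{Construction of the release}

\begin{proof}[Proof of Proposition \ref{prop:schedule}]
Let $J\ge32c$ be an integer, to be fixed below. Let $(\mathbf e_i)$ be the canonical basis of $\R^N$. A unit is labelled by
\begin{itemize}
\item a scale $h\in\{1,2,4,\dots\}$ and an integer $q\in\{0,\dots,J\}$,
\item a direction $\pm\mathbf e_i$ and a point $y\in h\mathbb Z^N$ with $y_i=0$.
\end{itemize}
Its path is
\[
X(t)=y\pm(ct-qh)\mathbf e_i.
\]
For a positive integer $m$, the unit is active during $[m,m+1)$ exactly when $m$ is an odd multiple of $h$ and $|y|_\infty\le2cm$. We let $\Sigma(t)$ be the union of the balls $B_L(X(t))$ over the active units.

Each $m$ is an odd multiple of exactly one scale. This gives the first point. The number of units that have been active by time $T$ is at most
\[
2N(J+1)\sum_{h\le T}\Big(1+\frac{4cT}h\Big)^{N-1},
\]
where the sum is over powers of two. This gives the second point.

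Now let $t\ge16$ and $d=ct-|x|_\infty\ge0$. Let $h$ be the smallest scale such that $Jh\ge d$. Then
\[
h\le1+\frac{2d}J,\qquad\text{and so}\qquad4h\le4+\frac t4\le\frac t2.
\]
The interval $(t-4h,t-2h]$ contains an odd multiple $m$ of $h$, and $m\ge t/2$. Choose $\pm\mathbf e_i$ such that $\pm x_i=|x|_\infty$, and let $q=\lfloor d/h\rfloor\le J$. Define $y$ by setting $y_i=0$ and rounding the other coordinates of $x$ toward zero to multiples of $h$. Then $|y|_\infty\le ct\le2cm$, so this unit is active during $[m,m+1)$.

For $s\in[m,m+1)$ we have $h\le t-s\le4h$ and $|X(s)-x|_\infty\le(4c+1)h$. Consequently,
\[
S(t,x)\ge U\int_m^{m+1}\!\!\int_{B_L(X(s))}\Gamma_S(t-s,x-x')\,dx'\,ds\ge Ue^{-C_1h}\ge Ue^{-C_1}e^{-2C_1d/J},
\]
where $C_1$ does not depend on $J$. It remains to choose $J\ge2C_1/\lambda$.
\end{proof}

\subsection{Study of the levels}

\begin{proof}[Proof of Lemma \ref{lem:levels}]
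We first treat $j\in\{E,F\}$. Let $h=\ell_j(P)+|P-P'|\ge1$. If $t\le6h$, then $t'\le7h$ and the bound $\ell_i(P')\le C(1+t')$ is enough. So we assume that $s=t-6h>0$.

\medskip
\textbf{Step 1.} \textit{The insects at $P$ have ancestors nearby.} Set $\beta=D_F+\mu_E\cR$ and $K=6\beta+1+\log(2N)$. Let $m$ be the maximum of $E(s,\cdot)$ and $F(s,\cdot)$ on the cube $\{|y-x|_\infty\le Kh\}$. We have $\cL_EE\le\mu_E\cR F$ and $\cL_FF\le\mu_FE$. Comparison for this linear system gives, for $\tau\ge s$,
\[
\max(E,F)(\tau,y)\le e^{\beta(\tau-s)}\Big(m+2e^{-Kh}\sum_{\nu=1}^N\cosh(y_\nu-x_\nu)\Big).
\]
At $P$ the left-hand side is at least $e^{1-h}$. Since $2Ne^{-Kh}\le e^{-(6\beta+1)h}$, we get $m\ge e^{-(6\beta+1)h}$.

The solution is uniformly Lipschitz in $x$. Hence there is a ball $B$ of radius $e^{-Ch}$, within distance $Ch$ of $x'$, such that either $E(s)\ge e^{-Ch}$ on $B$ or $F(s)\ge e^{-Ch}$ on $B$.

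\medskip
\textbf{Step 2.} \textit{These ancestors have descendants at $P'$.} We claim that $F(s+2)\ge e^{-Ch}$ on $B$. In the second alternative this follows from \eqref{surv}. In the first one, \eqref{surv} gives $E\ge e^{-Ch}$ on $[s,s+2]\times B$. Then \eqref{birth} gives $M\ge e^{-Ch}$ on $[s+1,s+2]\times B$. Since $\theta\ge M/(1+U/\mu_S)$, the claim follows from \eqref{birth}.

For $\tau\in[t'-2,t']$ we have $h\le\tau-(s+2)\le7h$. So \eqref{surv} and the formula for $\Gamma_F$ give $F\ge e^{-Ch}$ on $[t'-2,t']\times B_1(x')$. By \eqref{birth}, $E\ge e^{-Ch}$ on $[t'-1,t']\times B_1(x')$, and then $M(P')\ge e^{-Ch}$. This proves the lemma for $j\in\{E,F\}$.

\medskip
\textbf{Step 3.} \textit{The case $j=M$.} Let now $h=\ell_M(P)$. It suffices to find $P_1$ with $\ell_E(P_1)+|P-P_1|\le Ch$. Let $K'$ be a large constant. If $t\le K'h$, we take $P_1=P$. Otherwise, Duhamel's formula and the exponential decay of $\Gamma_M$ give
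\[
e^{1-h}=M(P)\le e^{-\mu_MK'h}+Ce^{-kK'h}+\sup_{|P_1-P|\le K'h}E(P_1).
\]
For large $K'$ the first two terms add up to at most $e^{-h}$. The supremum then exceeds $e^{-h}$, which provides $P_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:guard}]
Write $P=(t,x)$ and $h=\ell(P)$. Since $P\in\cG$, we have $S(P)>\varepsilon_0M(P)\ge\varepsilon_0e^{-h}$. For $\gamma\in(0,1/2]$, the function $(4\pi D_Ss)^{-N/2}e^{-\gamma\cA_S}$ is integrable on $(0,+\infty)\times\R^N$. So Duhamel's formula gives
\[
S(P)\le C_\gamma\exp\Big(-(1-\gamma)\inf\big\{\cA_S(s,y):\ 0<s<t,\ \Lambda(t-s,x-y)>0\big\}\Big).
\]
Hence there is $Q=(t-s,x-y)$ such that $\Lambda(Q)>0$ and
\begin{equation}\label{action}
\cA_S(s,y)\le(1+2\gamma)h+C_\gamma.
\end{equation}
Since $\cA_S\ge k(s+|y|)$, the first assertion holds for any fixed $\gamma$.

Assume now \eqref{H2}, and suppose that $\ell(Q)\le\varepsilon h$. We show that this is impossible for a suitable $\gamma$ and for $\varepsilon$ small enough. Below, $C$ and $k$ depend neither on $\gamma$ nor on $\varepsilon$.

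We have $h\ge1/\varepsilon$. For $\varepsilon$ small, depending on $\gamma$, \eqref{action} therefore gives $\cA_S(s,y)\le(1+3\gamma)h$. In particular $s\le Ch$ and $|y|^2\le Csh$. By Lemma \ref{lem:levels},
\[
h\le C(\varepsilon h+s+|y|)\le C\varepsilon h+C\sqrt{sh}.
\]
So for small $\varepsilon$ we have $s\ge k_1h\ge4$ and $|y|\le Cs$, with $k_1$ independent of $\gamma$ and $\varepsilon$.

Let $j$ be the class of adults in \eqref{H2}. By Lemma \ref{lem:levels}, its density is at least $e^{-C\varepsilon h}$ on $\{t-s\}\times B_1(x-y)$. Changing $s$ and $y$ by at most $2$ changes $\cA_j(s,y)$ by at most $C$. Thus, by \eqref{surv}, this density is at least
\[
k\,h^{-N/2}\exp\big(-C\varepsilon h-\cA_j(s,y)\big)\qquad\text{on }[t-2,t]\times B_1(x).
\]
The same bound holds for $M(P)$, directly if $j=M$ and by \eqref{birth} if $j=F$. Moreover, \eqref{H2} gives $\cA_j(s,y)\le\cA_S(s,y)-(\mu_S-\mu_j)s$. Taking logarithms, we find
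\[
h\le C+\frac N2\log h+C\varepsilon h+(1+3\gamma)h-(\mu_S-\mu_j)k_1h.
\]
Fix $\gamma$ with $6\gamma\le(\mu_S-\mu_j)k_1$. Since $h\ge1/\varepsilon$, this inequality is false for $\varepsilon$ small enough.
\end{proof}

\subsection{Study of the cleared volume}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Set
\[
v=E/\varepsilon_1,\qquad w=\tF/\varepsilon_1,\qquad a=-\log w,\qquad b=-\log v.
\]
Then $\Omega(t)=\{a\ge2\}$. By Lemma \ref{lem:levels}, the quantities $1+a_+$, $1+b_+$ and $\ell$ are within constant factors of each other.

At $t=0$ we have $a,b\le0$. On a bounded time interval the releases lie in a bounded set, so $S\to0$ uniformly as $|x|\to+\infty$. By Lemma \ref{lem:sub}, $a,b\le0$ outside a bounded set during this interval. This justifies the integrations below.

\medskip
\textbf{Step 1.} \textit{An entropy inequality.} Let $\omega(s)=0$ for $s\le0$. For $s>0$, let
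\[
\omega(s)=\frac s{(2+s)^2}\ \text{ if }N=1,\qquad\omega(s)=se^{-s/2}\ \text{ if }N\ge2.
\]
In both cases $\omega'\ge-\omega/2$. Hence $\psi(\xi)=\omega(-\log\xi)/\xi$ is nonnegative and nonincreasing on $(0,+\infty)$, and it vanishes for $\xi\ge1$. With $\Theta(s)=\int_0^s\omega$, we define
\[
\cH(t)=\int_{\R^N}\Big(\frac{\Theta(b)}{\mu_E}+\frac{\Theta(a)}{\mu_F}\Big)dx,\qquad
\cD(t)=\int_{\R^N}\Big(\omega(b)+\omega(a)\big(1+|\nabla a|^2\big)\Big)dx.
\]
The function $\cH$ is continuous, and locally absolutely continuous for $t>0$. It satisfies $\cH(0)=0$ and $|\Omega|\le C\cH$, so it suffices to bound $\cH$. For almost every $t$,
\[
\cH'=-\int\Big(\psi(v)\frac{\partial_tv}{\mu_E}+\psi(w)\frac{\partial_tw}{\mu_F}\Big)dx.
\]

We insert \eqref{sym}. For the diffusion term,
\[
-\int\psi(w)\Delta w=-\int(\omega+\omega')(a)|\nabla a|^2\le-\frac12\int\omega(a)|\nabla a|^2.
\]
The reaction terms contribute the integrand
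\[
v\psi(v)+w\psi(w)-\sqrt\cR\,(1-E)\,w\psi(v)-\sqrt\cR\,\theta\,v\psi(w).
\]
It is everywhere at most $v\psi(v)+w\psi(w)=\omega(a)+\omega(b)$. Where $\psi(v)\ne0$ we have $E\le\varepsilon_0$, so $\sqrt\cR(1-E)\ge1+2r$. Outside $\cG$ we also have $\sqrt\cR\,\theta\ge1+2r$. Finally, since $\psi$ is nonincreasing,
\[
w\psi(v)+v\psi(w)\ge v\psi(v)+w\psi(w).
\]
So outside $\cG$ the integrand is at most $-2r(\omega(a)+\omega(b))$. We conclude that
\begin{equation}\label{entropy}
\cH'(t)+k\cD(t)\le C\int_{\R^N}\big(\omega(a)+\omega(b)\big)1_\cG\,dx.
\end{equation}

\textbf{Step 2.} \textit{The case $N\ge2$.} If $(t,x)\in\cG$, Lemma \ref{lem:guard} and the speed bound give $\min_i|x-X_i(t)|\le C\ell(t,x)$. Therefore, on $\cG$,
\[
\omega(a)+\omega(b)\le Ce^{-k\ell}\le C\sum_{i=1}^ne^{-k|x-X_i(t)|}.
\]
The right-hand side of \eqref{entropy} is thus at most $Cn$.

The $L^1$ Sobolev inequality, applied to $\min(1,(a-1)_+)$, gives
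\[
|\Omega|^{\frac{N-1}N}\le C\int_{\{1<a<2\}}|\nabla a|\le C\cD.
\]
The function $\Theta$ is bounded. Outside $\Omega$, both $a$ and $b$ are bounded above by a constant, so $\Theta(a)\le C\omega(a)$ and $\Theta(b)\le C\omega(b)$ there. Hence
\[
\cH\le C(|\Omega|+\cD)\le C(1+\cD)^{\frac N{N-1}}.
\]
Now \eqref{entropy} yields $\cH'\le Cn-k\cH^{(N-1)/N}$. Since $\cH(0)=0$, we get $\cH\le Cn^{N/(N-1)}$.

\medskip
From now on, $N=1$ and \eqref{H2} holds. Then $\omega(a)+\omega(b)\le C/\ell$. We write $\overline\ell(t)=\sup_x\ell(t,x)$.

\medskip
\textbf{Step 3.} \textit{The size of the guarded set.} We claim that, for $0\le t_1<t_2$,
\begin{equation}\label{guardsize}
\int_{t_1}^{t_2}\!\!\int_\R\frac{1_\cG}{\ell}\,dx\,dt\le Cn\big(t_2-t_1+\overline\ell(t_1)\big).
\end{equation}
Write $Q_i(s)=(s,X_i(s))$ and $h_i(s)=\ell(Q_i(s))$. Let $P=(t,x)\in\cG$ with $t\in[t_1,t_2]$. Let $Q=(\tau,y)$ be given by Lemma \ref{lem:guard}, and let $i$ be such that $y\in B_L(X_i(\tau))$.

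For $s\in[\tau,\tau+k_2\ell(P)]$, Lemmas \ref{lem:guard} and \ref{lem:levels} give
\[
\ell(P)\le C\ell(Q)\le C\big(h_i(s)+L+(1+c)k_2\ell(P)\big).
\]
We fix $k_2$ so small that this implies $\ell(P)\le Ch_i(s)$. For the same values of $s$ we have $|P-Q_i(s)|\le C\ell(P)$, and hence $h_i(s)\le C\ell(P)$ by Lemma \ref{lem:levels}.

Lemma \ref{lem:levels} also gives $\ell(P)\le C(t_2-t_1+\overline\ell(t_1))$. So all these values of $s$ lie in an interval $I\subset[0,+\infty)$, independent of $P$, of length at most $C(t_2-t_1+\overline\ell(t_1))$. We have shown that
\[
\frac1{\ell(P)}\le C\sum_{i=1}^n\int_I\frac{1_{\{|P-Q_i(s)|\le Ch_i(s)\}}}{h_i(s)^2}\,ds.
\]
For each $i$ and $s$, the integral of the last fraction over $P\in\R^2$ is bounded by a constant. This proves \eqref{guardsize}.

\medskip
\textbf{Step 4.} \textit{Two bounds at a fixed time.} We claim that
\begin{equation}\label{fixedtime}
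\log(1+\cH)\le C\cD\qquad\text{and}\qquad\overline\ell\le C(1+\cH).
\end{equation}
Let $A=\max(1,\sup_xa)$. We know that $a\le0$ for large $|x|$, and $\omega(s)\ge1/(9s)$ for $s\ge1$. Hence
\[
\cD\ge\int\omega(a)|\partial_xa|\,dx\ge\int_1^A\omega\ge\frac19\log A.
\]
Moreover $a,b\le CA$, and $\Theta(s)\le s=(2+s)^2\omega(s)$ for $s\ge0$. Thus $\cH\le CA^2\cD\le C\cD e^{18\cD}$, which gives the first bound.

For the second bound, take $x_0$ with $\ell(t,x_0)\ge\overline\ell/2$. If $\overline\ell$ exceeds a suitable constant, Lemma \ref{lem:levels} shows that $a\ge2$ on $\{|x-x_0|\le k\overline\ell\}$. Then $k\overline\ell\le|\Omega|\le C\cH$.

\medskip
\textbf{Step 5.} \textit{Conclusion.} Suppose that $\cH(t_2)=m^2$ with $m\ge2$. Let $t_1$ be the last time before $t_2$ at which $\cH=m$. By \eqref{fixedtime}, $\cD\ge k\log m$ on $[t_1,t_2]$ and $\overline\ell(t_1)\le Cm$. We integrate \eqref{entropy} and use \eqref{guardsize}:
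\[
m^2-m+k(t_2-t_1)\log m\le Cn(t_2-t_1)+Cnm.
\]
So either $k\log m\le Cn$ or $m-1\le Cn$. In both cases $\cH(t_2)\le e^{Cn}$.
\end{proof}

\section{Illustration with published parameters}\label{sec:num}

The simulations of \cite{AEV} use equal diffusivities and the daily rates
\[
(\mu_F,\mu_M,\mu_S)=(0.04,\ 0.1,\ 0.12).
\]
Those of \cite{LN}, for \textit{Aedes albopictus}, use $D=0.5$ km$^2$ per day and
\[
(\mu_E,\mu_F,\mu_M,\mu_S)=(0.13,\ 0.1,\ 0.14,\ 0.14).
\]
Both sets satisfy \eqref{H2}. By Theorem \ref{thm1}, the failure of the barrier seen in \cite{AEV} occurs for every width and every release rate. By Theorem \ref{thm2}, the number of units needed to clear a long segment is of the order of the logarithm of its length.

The answer changes if the females are less mobile than the males. Keep the rates of \cite{LN} and $D_M=D_S=0.5$, so that $\lambda_S=\lambda_M$, and let $D_F$ vary. A fixed barrier can succeed if and only if $D_F<5/14$. For the sample value $D_F=0.25$, condition \eqref{T} reduces to $\lambda_S>0.4$. A moving strip can then succeed if and only if $c<0.15$ km per day.

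\section{Conclusions and perspectives}\label{sec:conc}

Without an Allee effect, a strip of bounded width can succeed exactly when the tail of the sterile males dominates the wild tails in the sense of \eqref{T}. When it does not, the cleared region has to be revisited, but the visits can become sparser in proportion to the distance from the front. In dimension two and higher, the number of units needed is then of the order of the perimeter. On the line, under \eqref{H2}, it is of the order of the logarithm of the cleared length.

\medskip

Some cases on the line are not covered. With equal diffusivities and large $U$, Theorem \ref{thm1} and \eqref{equalD} give $\cV(2)=+\infty$ when $\mu_S<\mu_F$ and $\mu_S\le\mu_M$, since two units can move apart slowly. Theorem \ref{thm2} applies when $\mu_S>\min(\mu_F,\mu_M)$. In the remaining case $\mu_S=\mu_F\le\mu_M$, we have proved that a strip fails, but we have no upper bound on $\cV(n)$. The same gap occurs for unequal diffusivities when \eqref{H2} fails and \eqref{T} fails at all admissible speeds.

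\medskip

We have not identified the best constants in Theorem \ref{thm2}. It would also be useful to study \eqref{T} in a model with finitely many individuals, where the exponential tails are cut off.

\end{document}
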